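\documentclass[aps,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath}
\begin{document}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rp}{\mathrm{Re}\,}
\newcommand{\ip}{\mathrm{Im}\,}

\title{Selftrapping Threshold and Lifetime in the Two-Dimensional Fractional Discrete Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an excitation placed on one site of an infinite square lattice and governed by the fractional discrete nonlinear Schr\"odinger (DNLS) equation, with fractional exponent $s$ and nonlinearity $\chi$. Finite-time computations have shown trapping at arbitrarily weak nonlinearity when $s$ is small. We prove that the focusing selftrapping threshold nevertheless tends to $\chi=1$ as $s\to0$. For $\chi>1$, a fraction $1-O(s^2)$ of the norm stays at the initial site forever. For $0<\chi<1$ the trapping is metastable: the excitation remains almost intact up to a time $\tau\simeq 2s^2\chi^{-3}(1-\chi)^{2-1/s}\exp[-4G/(\pi(1-\chi))]$, where $G$ is Catalan's constant, and then collapses abruptly. In this range, the infinite-time average of the probability at the initial site is asymptotically at most $1/5$. The decay is caused by resonance with an exponentially thin tail of the linear band.
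\end{abstract}
\maketitle

{\em Introduction}. The discrete nonlinear Schr\"odinger (DNLS) equation
\be
i\dot C_n+\sum_{|m-n|=1}C_m+\chi|C_n|^2C_n=0 \label{dnls}
\ee
describes light in waveguide arrays, condensates in optical lattices and excitations in deformable media. An excitation launched at a single site stays there when $\chi$ is large enough. This selftrapping is usually measured by~\cite{MT}
\be
\langle P_0\rangle_T=\frac1T\int_0^T|C_0(t)|^2\,dt .
\ee
Conservation of norm and energy gives sufficient conditions for trapping~\cite{Kop,Kev,SW}, but it does not show that the excitation leaves when those conditions fail. On a chain, for example, Shi and Wong prove trapping for $|\chi|>9$, while the numerical threshold is close to $4$~\cite{SW}. Decay has been proved when only one site is nonlinear~\cite{Yue}. For fully nonlinear lattices, Naether {\em et al.} conjectured that trapping begins when the effective frequency of the excitation leaves the linear band~\cite{Nae}.

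Molina replaced the Laplacian in Eq.~(\ref{dnls}) by its fractional power $s$, in one~\cite{M1} and two~\cite{M2} dimensions. Using a $9\times9$ lattice and $T=20$, he found that the threshold drops as $s$ decreases, and that trapping appears even at $\chi=0$. He attributed this to a collapse of the band as $s\to0$. Rigorous work on such lattices has treated dispersive estimates and the continuum limit for $s>1/2$~\cite{CA}, and power thresholds for stationary ground states~\cite{Choi}. To our knowledge, the long-time fate of a single-site excitation at small $s$ has not been determined.

In this work we study that problem on the infinite lattice. Let $\chi_c(s)$ be the infimum of those $\chi_1>0$ such that $\liminf_{T\to\infty}\langle P_0\rangle_T\ge1/2$ for all $\chi\ge\chi_1$. We prove that
\be
\lim_{s\to0}\chi_c(s)=1, \label{main}
\ee
and we find the lifetime of the excitation below the threshold, including its prefactor. The upper bound on $\chi_c$ (Result A) is the known conservation-law argument. The lifetime (Result B) and the matching lower bound (Result C) are new. The decay mechanism is a nonlinear Fermi golden rule, an idea due to Sigal~\cite{Sig} and to Soffer and Weinstein~\cite{SoW}, which Johansson and Aubry applied to DNLS breathers~\cite{JA}. Here the rate is exponentially small in $1/s$, and we follow the solution until it has lost any prescribed fraction of its norm.

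\medskip
{\em The model}. The equation of Ref.~\cite{M2}, for $n\in\mathbb Z^2$ and $0<s<1$, is
\be
i\dot C_n+4C_n+\sum_{m\ne n}K^s(n-m)(C_m-C_n)+\chi|C_n|^2C_n=0,
\ee
with the positive coupling
\be
K^s(m)=\frac1{|\Gamma(-s)|}\int_0^\infty e^{-4t}I_{m_1}(2t)I_{m_2}(2t)\,t^{-1-s}dt .
\ee
Let $\delta$ be the unit vector at the origin. Setting $u=e^{-4it}C$, our problem becomes
\be
i\dot u=Hu-\chi N,\qquad N_n=|u_n|^2u_n,\qquad u(0)=\delta, \label{eq}
\ee
where $(Hu)_n=\sum_{m\neq n}K^s(n-m)(u_n-u_m)$. This is a locally Lipschitz equation in $\ell^2$. It conserves the norm $\|u\|=1$ and the energy $\langle u,Hu\rangle-\frac\chi2\|u\|_4^4$, so its solution is unique and global. Note that $\|N\|_1\le1$. We write
\be
u=a\delta+\eta,\qquad a=u_0,\qquad p_n=|u_n|^2,\qquad p=p_0,\qquad q=1-p=\|\eta\|^2,\qquad f=N_0 ,
\ee
and
\be
h=\langle\delta,H\delta\rangle,\qquad g=(H-h)\delta,\qquad \sigma=\|g\|,\qquad b=(H-h)u .
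\ee
The vector $g$ is real, with $g_0=0$ and $\|g\|_1=h$. By the Schwarz inequality, $|b_n|\le\sigma$. Each site obeys
\be
i\dot u_n=(h-\chi p_n)u_n+b_n,\qquad \dot p_n=2\,\ip(\bar u_nb_n). \label{site}
\ee
The central site therefore rotates at the frequency
\be
\Omega(t)=h-\chi p=\Omega_0+\chi q,\qquad \Omega_0=h-\chi .
\ee
Inserting $u=a\delta+\eta$ in the energy, whose value is $h-\chi/2$, gives
\be
\langle\eta,(H-\Omega_0)\eta\rangle=\tfrac\chi2\left(q^2+\|\eta\|_4^4\right)-2\,\rp(\bar ab_0). \label{energy}
\ee

Below, $s$ is small unless stated otherwise, and $o(\cdot)$ refers to $s\to0$. The constants $c,C>0$, and those implied by $\lesssim$ and $O(\cdot)$, are independent of $s$ and of time. They may depend on fixed parameters such as $\chi$.

\medskip
{\em Plane waves}. Let $W(k)=4-2\cos k_1-2\cos k_2$. The generating function of the Bessel functions shows that $H$ has the dispersion relation (see also Ref.~\cite{Cia})
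\be
\omega(k)=\frac1{|\Gamma(-s)|}\int_0^\infty\left(1-e^{-tW}\right)t^{-1-s}dt=W(k)^s .
\ee
The band is $[0,8^s]$, and its width tends to $1$ as $s\to0$. All powers of $\ln W$ are integrable, and the zone average of $\ln W$ is $4G/\pi$~\cite{Wu}. Expanding $W^s$ gives
\be
h=1+\frac{4G}{\pi}s+O(s^2),\qquad \sigma\lesssim s,\qquad \|(H-h)^2\delta\|\lesssim s^2. \label{h}
\ee
Thus almost all modes have energy close to $1$, but a thin tail extends down to zero.

To describe the tail, fix an interval $\mathcal I=[E_-,E_+]\subset(0,1)$. For $E\in\mathcal I$ put $\varepsilon=E^{1/(2s)}=e^x$, so that $\varepsilon\le\varepsilon_+=E_+^{1/(2s)}$. The curve $\omega(k)=E$ is given by $2\sin(k_1/2)=\varepsilon\cos\varphi$, $2\sin(k_2/2)=\varepsilon\sin\varphi$, and
\be
\frac{d^2k}{4\pi^2}=\frac{\varepsilon^2\,dE\,d\varphi}{8\pi^2sE\sqrt{(1-\frac14\varepsilon^2\cos^2\varphi)(1-\frac14\varepsilon^2\sin^2\varphi)}} . \label{meas}
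\ee
The density of states on $\mathcal I$ is then
\be
\rho(E)=\frac{E^{1/s-1}}{4\pi s}\left[1+O(\varepsilon^2)\right],\qquad s\,\partial_E\ln\rho=\frac{1+O(s)}{E}\ge1, \label{rho}
\ee
and each higher derivative of $\ln\rho$ is $O(1/s)$.

We need estimates for the waves emitted into $\mathcal I$. Call a smooth real function $\zeta$ supported in $\mathcal I$ {\em admissible} if $\int|\zeta^{(l)}|dE\lesssim s^{1-l}$ for $1\le l\le4$. This implies $|\zeta^{(l)}|\lesssim s^{-l}$ for $0\le l\le3$. Let $S_n(E)$ be the average of $e^{ik\cdot n}$ over the curve with the weight (\ref{meas}). It is real, and $S_0=1$. Define
\be
\K_n(r)=\left[(\zeta/\rho)(H)\,e^{-irH}\delta\right]_n=\int\zeta(E)S_n(E)e^{-iEr}dE .
\ee
Take a smooth $\beta_0$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\beta_j(z)=\beta_0(2^{-j}z)-\beta_0(2^{1-j}z)$ for $j\geq1$. Replacing $S_n$ by $S_n^j=S_n\beta_j(\varepsilon|n|)$ splits the kernel as $\K=\sum_{j\ge0}\K^j$. A superscript ${\le}J$ denotes the sum over $j\le J$. We claim that
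\begin{align}
&\sup_n|\K^{\le J}_n(r)|\le C_J(1+|r|)^{-1}(1+s|r|)^{-3}, \label{K1}\\
&\sup_n|\K_n(r)|\lesssim(1+|r|)^{-1}, \label{K2}\\
&\Big\|\sup_n|\K^j_n*F|\Big\|_{L^2(\mathbb R)}\lesssim(2^{-j/4}+\varepsilon_+)\|F\|_{L^2(\mathbb R)},\qquad j\ge1, \label{K3}
\end{align}
where $*$ is convolution in time.

For Eq.~(\ref{K1}), the $x$-derivatives of $S_n^{\le J}$ are bounded by $C_J\varepsilon|n|$ and vanish for $\varepsilon|n|>2^{J+1}$. Since $\partial_x=2sE\partial_E$, we get $\int|\partial_E^l(\zeta S_n^{\le J})|dE\le C_Js^{1-l}$ for $1\le l\le4$. Integrating by parts zero, one or four times proves Eq.~(\ref{K1}).

For the other two bounds we use two standard facts~\cite{Stein,Sogge}. The first is van der Corput's lemma: if $|\phi''|\ge\lambda$ on an interval, then $|\int e^{i\phi}A\,dx|\lesssim\lambda^{-1/2}(\sup|A|+\int|A'|dx)$. The second is the stationary phase expansion for a smooth density on a closed convex curve of nonzero curvature. Its Fourier transform is a sum of two symbols of order $-1/2$ times the phases of the two stationary points, with smooth dependence on parameters. Our rescaled curve $k/\varepsilon$ depends smoothly on $\varepsilon^2$ and is the unit circle at $\varepsilon=0$. Hence, for $j\ge1$,
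\be
S_n^j=2^{-j/2}\sum_\pm e^{\pm i\Phi_n(x)}A^\pm_{j,n}(x),\qquad \partial_x^l\Phi_n=\varepsilon|n|\left[1+O(\varepsilon^2)\right]\quad(l=1,2,3).
\ee
The amplitudes have uniformly bounded derivatives. They are supported where $2^{j-1}\le\varepsilon|n|\le2^{j+1}$, which is an $x$-interval of length $\ln4$.

Thus $\K_n^j$ is $s2^{-j/2}$ times two integrals over $x$ with phases $\phi=\pm\Phi_n-re^{2sx}$. Take $C$ large. If $2^j/C\le s|r|\le C2^j$, then $|\phi''|\gtrsim2^j$. Otherwise $|\phi'|\gtrsim2^j+s|r|$, and we integrate by parts twice. The two cases give, respectively,
\be
|\K_n^j(r)|\lesssim s2^{-j},\qquad\qquad |\K_n^j(r)|\lesssim s2^{-j/2}(2^j+s|r|)^{-2}. \label{K4}
\ee
The sum over $j\ge1$ is $O(s/(1+s|r|))$. Together with Eq.~(\ref{K1}) for $J=0$, this proves Eq.~(\ref{K2}).

Equation (\ref{K3}) is a lattice version of the dyadic bound in Tao's radial endpoint Strichartz estimate~\cite{Tao}, and we use his method. It suffices to bound $(\mathcal TF)(t)=(\K^j_{n(t)}*F)(t)$ for an arbitrary measurable $n(t)$. With $n=n(t)$, $n'=n(t')$ and $r=t-t'$, the kernel of $\mathcal{TT}^*$ is $2\pi\int\zeta^2S^j_nS^j_{n'}e^{-iEr}dE$. This is $s2^{-j}$ times four bounded integrals over $x$, whose phases satisfy
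\be
\phi'=L\varepsilon-2srE+O(\varepsilon_+^22^j),\qquad \phi''=L\varepsilon-4s^2rE+O(\varepsilon_+^22^j),\qquad L=\pm|n|\pm|n'| .
\ee
Suppose that $s|r|\ge C'\varepsilon_+^22^j$, with $C'$ large. If $|L|\varepsilon\le E_-s|r|$ throughout the interval, then $|\phi'|\gtrsim s|r|\gtrsim|\phi''|$, and we integrate by parts. If not, then $|L|\varepsilon\ge E_-s|r|/4$ throughout, so $|\phi''|\gtrsim s|r|$. In both cases the integrals are $O((s|r|)^{-1/2})$. For $s|r|\ge C2^j$ they are $O((s|r|)^{-2})$. The kernel is therefore dominated by a function of $r$ whose integral is $O(\varepsilon_+^2+2^{-j/2})$. Young's inequality gives Eq.~(\ref{K3}).

\medskip
{\em Permanent selftrapping}. Here $0<s<1$ is arbitrary, and the argument is that of Refs.~\cite{Kop,Kev,SW}. Let $D=\chi-h$ for $\chi>0$, and $D=|\chi|-(8^s-h)$ for $\chi<0$.

\smallskip
\noindent{\bf Result A.} {\em If $D>3(|\chi|\sigma^2)^{1/3}$, then $p(t)\ge1-9\sigma^2/D^2$ for all $t$.}
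\smallskip

Insert $0\le H\le8^s$, $\|\eta\|_4^4\le q^2$ and $|b_0|\le\sigma\sqrt q$ in Eq.~(\ref{energy}). For either sign of $\chi$ this gives
\be
Dq\le|\chi|q^2+2\sigma\sqrt q .
\ee
The inequality fails at $q_*=(\sigma/|\chi|)^{2/3}$. Since $q(0)=0$, continuity gives $q<q_*$ for all time. Then $|\chi|q<D/3$, so that $\frac23Dq\le2\sigma\sqrt q$, which is the claim.

By Eq.~(\ref{h}), it follows that $\chi_c(s)\le1+O(s^{2/3})$, and that $p\ge1-O(s^2)$ for each fixed $\chi>1$. In the defocusing case, $|\chi|\ge Cs$ is already enough for permanent trapping.

Equation (\ref{site}) also gives $|\dot q|\le2\sigma\sqrt q$, hence $q\le\sigma^2t^2$ for every $\chi$. This accounts for the linear trapping seen at fixed $T$ as $s\to0$. It does not last: at $\chi=0$ we have $a(t)=\int\rho(E)e^{-iEt}dE\to0$, by the Riemann--Lebesgue lemma.

\medskip
{\em Adiabatic invariant}. From now on $0<\chi<1$, so that $\Omega_0$ lies in the tail of the band. Fix $0<\theta<1$ and set
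\be
E_-=(1-\chi)^4,\qquad E_0=(1-\chi)^3,\qquad E_1=1-\chi\theta/2,\qquad E_+=1-\chi\theta/4 .
\ee
As long as $p\ge\theta$, we have $\Omega\in[E_0,E_1]$. Fix a smooth function $0\le\xi\le1$, independent of $s$, supported in $\mathcal I$ and equal to $1$ on $[E_0,E_1]$.

The modes with $\omega\le E_+$ occupy an exponentially small part of the zone. Hence
\be
\|1_{H\le E_+}v\|_\infty\le e^{-c/s}\|v\|,\qquad \|1_{H\le E_+}\delta\|\le e^{-c/s}. \label{low}
\ee
We measure the rest of $\eta$ by $\nu=s+\|1_{H>E_+}\eta\|\le2$. Splitting $\eta$ at the energy $E_+$, and using Eqs.~(\ref{h}) and (\ref{low}), we obtain
\be
\|\eta\|_\infty\le\|\eta\|_4\le\|\eta\|_3\lesssim\nu,\qquad |b_0|\le\sum_n|g_n\eta_n|\lesssim s\nu,\qquad |\langle(H-h)^2\delta,\eta\rangle|\lesssim s^2\nu . \label{nu}
\ee

Consider a time interval on which $\nu\le\bar\nu$, and on which $d_n=p-p_n$ is bounded below by a fixed positive constant for all $n\ne0$. We claim that, on this interval,
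\be
|p(t)-p(t')|\lesssim\bar\nu\left(s+s^2|t-t'|\right). \label{adi}
\ee
The proof is one step of the usual normal form for weakly coupled oscillators~\cite{Bam}. By Eq.~(\ref{site}), $z_n=\bar au_n$ satisfies $\dot z_n=-i\chi d_nz_n+i(\bar b_0u_n-\bar ab_n)$, while $\dot p=2\sum_ng_n\ip z_n$. Therefore
\be
I=p-\frac2\chi\sum_{n\ne0}g_n\frac{\rp z_n}{d_n}\qquad\mbox{obeys}\qquad
\dot I=\frac2\chi\sum_{n\ne0}g_n\left[\frac{\ip(\bar b_0u_n-\bar ab_n)}{d_n}+\frac{\dot d_n\,\rp z_n}{d_n^2}\right].
\ee
Equation (\ref{nu}) gives $|I-p|\lesssim s\nu$. Since $|b_0|,|\dot d_n|\lesssim s$, it also shows that the terms containing $b_0$ or $\dot d_n$ are $O(s^2\nu)$. In the remaining term, write $1/d_n=1/p+p_n/(pd_n)$. The second part contributes $O(\sigma\sum_n|g_n\eta_n|)=O(s^2\nu)$. So does the first, because
\be
\ip\sum_ng_n\bar ab_n=\ip\left[\sigma^2p+\bar a\langle(H-h)^2\delta,\eta\rangle\right]=O(s^2\nu).
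\ee
Thus $|\dot I|\lesssim s^2\nu$, and Eq.~(\ref{adi}) follows.

\medskip
{\em Radiation rate}. Let $T_*$ be the first time at which one of the following occurs:
\be
p=\theta,\qquad \nu=s^{2/5},\qquad t=1/\rho(\Omega_0). \label{stop}
\ee
We will show that the first alternative is the one realized. In this section and the next, all times lie in $[0,T_*]$. There $\ln(1+t)\lesssim1/s$. Also, $p_n\lesssim s^{4/5}$ for $n\neq0$, so Eq.~(\ref{adi}) holds with $\bar\nu=s^{2/5}$.

For an admissible $\zeta$, let $Y=\langle u,(\zeta/\rho)(H)u\rangle$. Equation (\ref{eq}) gives $\dot Y=2\chi\,\ip\langle N,(\zeta/\rho)(H)u\rangle$. Duhamel's formula turns this into
\be
\dot Y=2\chi\,\ip\langle N(t),\K(t)\rangle+2\chi^2\,\rp\int_0^t\sum_{n,m}\bar N_n(t)\K_{n-m}(r)N_m(t-r)\,dr .
\ee
By Eq.~(\ref{K2}), the time integral of the first term is $O(1/s)$. Since $\|N-f\delta\|_1=\|\eta\|_3^3\lesssim s^{6/5}$, the terms with $(n,m)\ne(0,0)$ add up to $O(s^{6/5}\ln(1+t))=O(s^{1/5})$.

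For the term $n=m=0$, we use $\dot f=-i\Omega f+O(|b_0|)$. With Eqs.~(\ref{nu}) and (\ref{adi}), this yields
\be
f(t-r)=f(t)e^{i\Omega(t)r}+O\left(s^{2/5}(sr+s^2r^2)\right).
\ee
By Eq.~(\ref{K1}), the remainder contributes $O(s^{2/5})$ to $\dot Y$. Extending the $r$ integral to infinity changes $Y$ by at most $C\int_0^\infty r|\K_0(r)|dr\lesssim1/s$. Finally, $\rp\int_0^\infty\K_0(r)e^{i\Omega r}dr=\pi\zeta(\Omega)$ and $|f|^2=p^3$. For $t_1\le t_2$ we arrive at the golden rule
\be
Y(t_2)-Y(t_1)=2\pi\chi^2\int_{t_1}^{t_2}p^3\zeta(\Omega)\,dt+O\left(s^{1/5}(t_2-t_1)+1/s\right). \label{gold}
\ee

We apply it to a quantity that counts the norm below an energy $E\in[E_0,E_1]$ in full, and discounts the norm above $E$ by the density of states. Fix a smooth concave function $Z$, with $Z(z)=z$ for $0\le z\le1$ and $Z(z)=2$ for $z\ge3$. Define
\be
Y_E=\langle u,\psi_E(H)u\rangle,\qquad \psi_E(\lambda)=\xi(\lambda)\,\frac{Z(\rho(\lambda)/\rho(E))}{\rho(\lambda)/\rho(E)} .
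\ee
Then $0\le\psi_E\le1$, $\psi_E=1$ on $[E_0,E]$, and $\psi_E$ is nondecreasing in $E$. The derivatives of $Z(e^z)$ with respect to $z$ are bounded and integrable. By Eq.~(\ref{rho}), the function $\zeta=\xi Z(\rho/\rho(E))$ is therefore admissible, uniformly in $E$. Multiplying Eq.~(\ref{gold}) by $\rho(E)$ gives
\be
Y_E(t_2)-Y_E(t_1)=2\pi\chi^2\rho(E)\int_{t_1}^{t_2}p^3Z\!\left(\frac{\rho(\Omega)}{\rho(E)}\right)dt+O\left(s^{1/5}\rho(E)(t_2-t_1)+e^{-c/s}\right), \label{G}
\ee
with $Y_E(0)\le e^{-c/s}$.

The modes below $E_0$ are negligible. Indeed, the Fourier transform of Eq.~(\ref{eq}) gives $|\hat u(k,t)|\le1+t$. Since $t\lesssim(1-\chi)^{-1/s}$, we have $\|1_{H\le E_0}u\|^2\lesssim(1+t)^2E_0^{1/s}\lesssim(1-\chi)^{1/s}$. Writing $M(E)=\|1_{H\le E}\eta\|^2$ and using Eq.~(\ref{low}), we conclude that
\be
M(E_0)\le e^{-c/s},\qquad M(E)-e^{-c/s}\le Y_E\le q+e^{-c/s}. \label{M}
\ee

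\medskip
{\em Lifetime}. Let $t_\theta$ be the first time at which $p=\theta$. Define
\be
\tau=\frac{s(1-\chi)}{2\pi\chi^3\rho(\Omega_0)}=\frac{2s^2}{\chi^3}(1-\chi)^{2-1/s}\exp\left[-\frac{4G}{\pi(1-\chi)}\right]\left[1+O(s)\right], \label{tau}
\ee
where the second form follows from Eqs.~(\ref{h}) and (\ref{rho}).

\smallskip
\noindent{\bf Result B.} {\em Fix $\chi,\theta,\kappa\in(0,1)$. For small $s$ the time $t_\theta$ is finite, and $t_\theta/\tau\to1$ as $s\to0$. Uniformly for $0\le t\le\kappa\tau$,}
\be
p(t)=1+\frac{s(1-\chi)}{\chi}\ln\left(1-\frac t\tau\right)+o(s). \label{law}
\ee

Since $\tau$ does not depend on $\theta$, the fall of $p$ from any fixed level below $1$ to any fixed level above $0$ takes a time $o(\tau)$. The proof has four steps. We write $\ell(E)=(E-\Omega_0)/\chi$, so that $q=\ell(\Omega)$.

(i) {\em Runaway.} We first show that, for $E\in[\Omega_0,E_1]$,
\be
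Y_E(t_1)\ge\ell(E)-s\qquad\Longrightarrow\qquad T_*-t_1\lesssim s/\rho(E). \label{run}
\ee
Put $t_2=t_1+C_1s/\rho(E)$, with $C_1$ to be chosen, and suppose that $t_2\le T_*$. On $[t_1,t_2]$ the main term in Eq.~(\ref{G}) is nonnegative and the error is $o(s)$. By Eq.~(\ref{M}), $q\ge\ell(E)-2s$ there, and hence $\Omega\ge E-2s$. This has two consequences. First, $E\le h-\chi\theta+2s<E_1-s$. Second, $Z(\rho(\Omega)/\rho(E))\ge c_1$ for a constant $c_1>0$ independent of $C_1$.

Choose $C_1$ so that $2\pi\chi^2\theta^3c_1C_1=2/\chi$. Then Eq.~(\ref{G}) gives
\be
Y_{E+s}(t_2)\ge Y_E(t_2)\ge Y_E(t_1)+s/\chi\ge\ell(E+s)-s .
\ee
So the hypothesis of Eq.~(\ref{run}) holds again, at the time $t_2$ and the level $E+s$. The level cannot rise indefinitely, so some step of this iteration must be interrupted by $T_*$. By Eq.~(\ref{rho}), each step is shorter than the previous one by at least a factor $e$. Summing the geometric series proves Eq.~(\ref{run}).

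Taking $t_1=0$ and $E=\Omega_0$, we obtain
\be
T_*\lesssim s/\rho(\Omega_0)\lesssim\tau, \label{Tup}
\ee
which excludes the third alternative in Eq.~(\ref{stop}).

(ii) {\em Spectrum of the radiation.} Let $E\in[\Omega_0,E_1]$. From the first time at which $Y_E\ge\ell(E)$, only a time $O(s/\rho(E))$ remains before $T_*$, by Eq.~(\ref{run}). In that time $Y_E$ grows by $O(s)$, by Eq.~(\ref{G}). Hence $M(E)\le\ell(E)+Cs$ at all times.

For $E\in[E_0,\Omega_0]$, Eqs.~(\ref{G}), (\ref{M}) and (\ref{Tup}) give $M(E)\lesssim s\rho(E)/\rho(\Omega_0)+e^{-c/s}$. Therefore $\int_0^{\Omega_0}M\,dE\lesssim s^2$. Since $\int_{\Omega_0}^\Omega\ell\,dE=\chi q^2/2$, the two ranges together give
\be
\int_0^\Omega M(E)\,dE\le\tfrac\chi2q^2+C(s^2+sq). \label{stack}
\ee

(iii) {\em Energy balance.} The left side of Eq.~(\ref{stack}) equals $\langle\eta,(\Omega-H)_+\eta\rangle$. Using $\Omega=\Omega_0+\chi q$, we can rewrite Eq.~(\ref{energy}) as
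\be
\langle\eta,(H-\Omega)_+\eta\rangle=\int_0^\Omega M(E)\,dE-\tfrac\chi2q^2+\tfrac\chi2\|\eta\|_4^4-2\,\rp(\bar ab_0).
\ee
By Eqs.~(\ref{nu}) and (\ref{stack}), the right side is at most $C(s^2+sq+\nu^4+s\nu)$. The left side is at least $\frac12\chi\theta(\nu-s)^2$, because $E_+-\Omega\ge\chi\theta/2$. As $\nu\le s^{2/5}$, the terms $\nu^4$ and $s\nu$ can be absorbed, and
\be
\nu^2+\langle\eta,(H-\Omega)_+\eta\rangle\lesssim s^2+sq . \label{bal}
\ee
In particular $\nu\lesssim s^{1/2}$, which excludes the second alternative in Eq.~(\ref{stop}). Thus $T_*=t_\theta$.

(iv) {\em The decay law.} Put $y=\chi q/[s(1-\chi)]$. Fix $\Lambda>0$, and let $t_\Lambda<T_*$ be the first time at which $y=\Lambda$. For $t\le t_\Lambda$ we have $\Omega\le\Omega(t_\Lambda)\le\Omega_0+\Lambda s$. If $\Omega(t_\Lambda)\le E\le\Omega_0+O(s)$, then Eqs.~(\ref{G}) and (\ref{Tup}) give
\be
Y_E(t)=2\pi\chi^2\int_0^tp^3\rho(\Omega)\,dt'+o(s). \label{first}
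\ee
Take $E=\Omega_0+(\Lambda+B)s$ with $B$ fixed. Then $E-\Omega\ge Bs$, so Eq.~(\ref{bal}) gives $q-M(E)\le C(1+\Lambda)s/B$. By Eq.~(\ref{M}), the same bound holds for $|q-Y_E|$. Since $B$ is arbitrary, Eq.~(\ref{first}) holds with $q(t)$ on its left side.

Now $p^3\rho(\Omega)=\rho(\Omega_0)e^y[1+o(1)]$ by Eq.~(\ref{rho}). Therefore
\be
y(t)=w(t)+o(1),\qquad w(t)=\frac1\tau\int_0^te^{y}\,dt' .
\ee
This gives $\tau\dot w=e^w[1+o(1)]$. Integrating, we get $e^{-y}=1-t/\tau+o(1)$ uniformly on $[0,t_\Lambda]$. In particular $t_\Lambda/\tau\to1-e^{-\Lambda}$. Choosing $\Lambda$ with $1-e^{-\Lambda}>\kappa$ proves Eq.~(\ref{law}).

Finally, take $E=\Omega(t_\Lambda)$ in Eq.~(\ref{first}). Then $Y_E(t_\Lambda)=q(t_\Lambda)+o(s)=\ell(E)+o(s)$, so Eq.~(\ref{run}) applies. It gives $t_\theta-t_\Lambda\le Ce^{-\Lambda}\tau$ for small $s$, with $C$ independent of $\Lambda$. Letting $s\to0$ and then $\Lambda\to\infty$ shows that $t_\theta/\tau\to1$. This proves Result B.

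\medskip
{\em Long-time average}. Result B does not prevent the excitation from returning after the collapse. The next statement covers all times.

\smallskip
\noindent{\bf Result C.} {\em Fix $0<\chi<1$ and $\alpha>0$. There is a time $T_s$ such that, in every window $[t_0,t_0+T_s]$ with $t_0\ge0$, the inequality $p\ge\frac15+2\alpha$ holds only during a fraction $o(1)$ of the time, uniformly in $t_0$. Consequently}
\be
\limsup_{s\to0}\ \limsup_{T\to\infty}\ \langle P_0\rangle_T\le\tfrac15 . \label{avg}
\ee

The number $1/5$ comes from symmetry. By uniqueness, $u$ is invariant under rotation by $90^\circ$, so $p_n\le(1-p)/4$ for $n\ne0$. When $p>1/5$, no other site rotates at the frequency of the central one, and we will show that its radiation cannot then be cancelled.

Take $\theta=1/5$, $\zeta=\xi$ and $T_s=1/[s\rho(E_-)]$, so that $\ln T_s\lesssim1/s$. Let $0\le\Theta(p)\le1$ be smooth, equal to $0$ for $p\le\frac15+\alpha$ and to $1$ for $p\ge\frac15+2\alpha$. Let $F=\Theta(p)f$ inside the window and $F=0$ outside it. Time integrals below run over the window.

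The wave $v_n=\K_n*F$ solves $i\dot v=Hv$. By Plancherel's theorem,
\be
\|v\|^2=\int\frac{\xi^2}{\rho}\left|\int e^{iEt}F\,dt\right|^2dE\le\frac{2\pi T_s}{\rho(E_-)}=2\pi sT_s^2 .
\ee
Since $d\langle v,u\rangle/dt=i\chi\langle v,N\rangle$ and $\|u\|=1$, it follows that
\be
\int\langle v,N\rangle\,dt=o(T_s). \label{flux}
\ee
We now evaluate this integral in three parts, with $J$ fixed.

(i) {\em The pieces $j>J$.} There are $O(1/s)$ values of $j$ with $2^j\le T_s$. By Eq.~(\ref{K3}) and $\|N\|_1\le1$, each contributes $O((2^{-j/4}+\varepsilon_+)T_s)$. For $2^j>T_s$, the second bound in Eq.~(\ref{K4}) applies to all lags $|r|\le T_s$, and these pieces add up to $O(T_s^{-1/2})$. The total is at most $C2^{-J/4}T_s+o(T_s)$, with $C$ independent of $J$.

(ii) {\em The pieces $j\le J$ at $n\ne0$.} Their contribution is
\be
\sum_{n\ne0}\int dr\ \overline{\K_n^{\le J}(r)}\int X_n\,dt,\qquad X_n(t)=\Theta(p(t-r))\,\bar f(t-r)N_n(t),
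\ee
where $t$ runs over the interval on which both $t$ and $t-r$ lie in the window. By Eq.~(\ref{K1}), the lags $|r|>s^{-3/2}$ contribute at most $C_Js^{3/2}T_s$.

Let $|r|\le s^{-3/2}$, and suppose that $p(t-r)\ge\frac15+\alpha$. While $p\ge\frac15+\frac\alpha2$, all the $d_n$ are at least $5\alpha/8$, so Eq.~(\ref{adi}) applies with $\bar\nu=2$. By continuity, $p(t)\ge\frac15+\alpha-O(s^{1/2})>\frac15$. Hence $p_n(t)\le\frac15$, and the detuning $\Delta_n=p(t-r)-p_n(t)$ is at least $\alpha$ on the support of $X_n$.

Equation (\ref{site}) gives $\dot X_n=-i\chi\Delta_nX_n+O(sp_n(t))$ and $\dot\Delta_n=O(s)$. Since $|X_n|\le p_n(t)$, we find
\be
X_n=\frac{d}{dt}\left(\frac{iX_n}{\chi\Delta_n}\right)+O(sp_n(t)),\qquad\mbox{so that}\qquad \sum_{n\ne0}\left|\int X_n\,dt\right|\lesssim1+sT_s .
\ee
By Eq.~(\ref{K1}), $\int\sup_n|\K_n^{\le J}|\,dr\le C_J\ln(1/s)$. This part is therefore $o(T_s)$.

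(iii) {\em The site $n=0$.} Only $j=0$ contributes, and $\K_0$ is a Schwartz function independent of $s$. Equation (\ref{site}) gives $f(t-r)=f(t)e^{i\Omega(t)r}+O(s|r|+sr^2)$. Also, $\int_{\mathbb R}\K_0(r)e^{i\Omega r}dr=2\pi\xi(\Omega)=2\pi$ wherever $\Theta(p)\ne0$. Using $\overline{\K_0(r)}=\K_0(-r)$, we obtain
\be
\int\bar v_0f\,dt=\int dt\,\bar F(t)\int dt'\,\K_0(t-t')f(t')=2\pi\int\Theta(p)\,p^3dt+O(1+sT_s),
\ee
where the $O(1)$ term comes from the ends of the window.

Adding the three parts and comparing with Eq.~(\ref{flux}) gives
\be
\frac1{T_s}\int\Theta(p)\,p^3dt\le C2^{-J/4}+o(1),
\ee
uniformly in $t_0$. Letting $s\to0$ and then $J\to\infty$ proves the first assertion of Result C. Covering $[0,T]$ by consecutive windows, and then letting $\alpha\to0$, gives Eq.~(\ref{avg}).

By Eq.~(\ref{avg}), for each $\chi<1$ we have $\chi_c(s)\ge\chi$ once $s$ is small. Together with Result A, this proves Eq.~(\ref{main}). The level $1/2$ in the definition of $\chi_c$ can be replaced by any number strictly between $1/5$ and $1$.

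\medskip
{\em Conclusions}. On the infinite square lattice, the focusing selftrapping threshold of the fractional DNLS equation tends to $\chi=1$ as $s\to0$. At this value the frequency of the excited site crosses the bottom of the band, so the band-edge criterion conjectured in Ref.~\cite{Nae} becomes exact in this limit. Below the threshold, the site radiates into the tail of the band. The loss of norm raises its frequency toward a higher density of states, which speeds up the loss and ends in a collapse at the time (\ref{tau}). The emitted wavelength is of order $(1-\chi)^{-1/(2s)}$. Both this length and the lifetime are exponentially large in $1/s$, which explains why short runs on small lattices show trapping~\cite{M2}.

Results B and C are asymptotic, and we have not estimated how small $s$ must be. We expect that $1/5$ can be replaced by $0$ in Eq.~(\ref{avg}), but we have not proved this. It would require excluding clusters of sites that rotate at a common frequency and cancel each other's radiation.

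\end{document}
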